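# Exactly Minimax and Universally Consistent Algorithms with Fixed-$k$-Nearest Neighbors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study rules that divide a sample into $M$ groups, run a $k$-nearest-neighbor (NN) search in each, and aggregate the answers. Ryu and Kim proved that plain averaging with fixed $k$ is minimax optimal up to logarithmic factors. They asked whether these factors are necessary, and whether the scheme can be made universally consistent in every metric space that admits a universally consistent rule. We answer both questions.

First, plain averaging attains the exact minimax rates, with bounds that depend on $k$ and $M$ only through $kM$. Second, we introduce a *relay* rule, in which each group runs one 1-NN search and returns the label of a point at most twice as far away as the nearest neighbor. This rule is exactly minimax under Hölder and margin conditions, and it is strongly universally consistent in every separable metric space. The factor two cannot be lowered. We also show that $k=1$ suffices for minimax regression, classification, and density estimation at every order of smoothness.

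**Keywords:** nearest neighbors, distributed learning, minimax rates, universal consistency, metric spaces.

## 1 Introduction

Nearest neighbor rules (Fix and Hodges, 1951; Cover and Hart, 1967) need only a distance between instances, and in Euclidean space they are universally consistent (Stone, 1977). They have two well-known weaknesses. One is computational: accuracy requires a growing number of neighbors, retrieved from the whole sample. The other is statistical: in general separable metric spaces, and even in Hilbert space, the $k$-NN classifier can be inconsistent (Cérou and Guyader, 2006).

Data splitting addresses the first weakness. Qiao et al. (2019) obtained optimal rates for a vote among the $k$-NN classifiers of $M$ groups, provided that $k\to\infty$. Ryu and Kim (2022) treated fixed $k$. Their main theorems bound the error of the *$(k,M)$-NN rule*, which averages all $kM$ labels, by the minimax rate times a power of $\log N$. They removed the logarithm from the expected error only for a variant that discards groups with distant neighbors. Their concluding section asks two questions.

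1. Is the logarithmic loss inherent in the plain $(k,M)$-NN rule?
2. Can the divide-and-conquer scheme be modified to be universally consistent in every metric space where some rule is?

In this paper, we show that the answers are no and yes. Theorems 2 and 4 give the exact rates for the plain rule, uniformly over all $k$ and $M$. Theorems 3 and 5 show that a new rule with $k=1$ is both exactly minimax and universally consistent. Theorem 7 shows that the modification is necessary, and that its search radius is the smallest possible.

The first answer follows from an elementary conditioning argument. The main new idea is in the second. In any finite metric space, one can assign to each point a 2-approximate nearest neighbor so that no point is assigned more than three times. This gives Stone's lemma with constant 3 in every metric space, and the assignment can be computed from 1-NN searches alone.

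We also lift the smoothness restrictions of Ryu and Kim. Their near-optimal rates require Hölder order at most 1 for regression and classification, and at most $\min\{2,d\}$ for density estimation in $\mathbb R^d$. Theorems 8 and 9 give exact rates at every order with $k=1$.

**Organization.** Section 2 explains the ideas and their computational cost. Section 3 treats regression and classification, and Section 4 treats density estimation. Section 5 reviews related work. The proofs are in the Appendix.

## 2 Overview: Learning with One Neighbor per Split

### 2.1 High-Level Intuitions

At a fixed query, the answers of the $M$ groups are independent and identically distributed. The bias of their average is therefore governed by the *average* size of the $M$ neighborhoods. The logarithms in the earlier analysis arise from requiring almost all the neighborhoods to be small at once, which is unnecessary.

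The obstacle to universal consistency is different. Consider a star with many leaves, each at distance 1 from the center and 2 from the other leaves. The center is the nearest neighbor of every leaf. A set of very small probability can thus supply almost all the returned labels, and this can recur at every scale.

To spread the load, we line up the points that share a nearest neighbor $w$, in order of distance from $w$. The first point uses the label of $w$, and each later point uses the label of its predecessor. Distances at most double, and no point is used often.

### 2.2 Computational Complexity

For a group of $n$ points, training consists of $n$ leave-one-out 1-NN searches and sorting. The resulting lists take $O(n)$ space. A query costs each group one 1-NN search and one binary search, after which the group sends one label. Groups never communicate with each other.

## 3 Regression and Classification

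Let $(\mathcal X,\rho)$ be a separable metric space. Let $(X,Y)$ take values in $\mathcal X\times\mathbb R$, with $X\sim\mu$ and $\eta(x)=\mathbb E[Y\mid X=x]$. Write $B(x,r)=\{z:\rho(x,z)\le r\}$ and $B^o(x,r)=\{z:\rho(x,z)<r\}$, and let $\eta(E)$ be the $\mu$-average of $\eta$ over a set $E$. Separability gives $\mu(\operatorname{supp}\mu)=1$.

An i.i.d. sample of size $N=Mn$ is divided into splits $\mathcal D_1,\dots,\mathcal D_M$ of size $n\ge2$. In asymptotic statements, leftover points are discarded. For $1\le k\le n$, let $r_k(x;\mathcal D_m)$ be the $k$-th NN distance in split $m$, and put
$$K=kM .$$

To break ties, we give each training point and the query an independent mark $U$, uniform on $[0,1]$. For marked points $a,b,c$, write $b\prec_a c$ if $(\rho(a,b),U_b)$ is lexicographically smaller than $(\rho(a,c),U_c)$. The neighbors of $a$ are ranked by $\prec_a$. Risks and $L_q(\mu)$ norms $\|\cdot\|_q$ include an average over the mark of the query. When distance ties have probability zero, the marks play no role.

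### 3.1 Regression

#### 3.1.1 The Plain and Relay Regression Rules

The plain rule $\eta_{k,M}(x)$ averages the $K$ labels obtained by taking the $k$ nearest neighbors of $x$ in each split.

The relay rule treats each split as follows.

- **Training.** Find the nearest neighbor $\pi(i)$ of each point $i$ among the other points of the split. For each point $w$, store the list $\mathcal L_w=\{i:\pi(i)=w\}$, sorted by $\prec_w$.
- **Query.** Find the nearest neighbor $w$ of $x$. Let $J$ be the last element of $\mathcal L_w$ that precedes $x$ in the order $\prec_w$. If there is none, let $J=w$. Return $Y_J$.

The *$M$-split relay rule* $\eta^{\rm rel}_M(x)$ is the average of the $M$ returned labels. Its analysis rests on two properties.

**Proposition 1.** *In every separable metric space and for every distribution:*

*(a) $\rho(x,X_J)\le 2r_1(x)$ for every query $x$.*

*(b) If the query is drawn from $\mu$ independently of the split, then every measurable $\varphi\ge0$ satisfies*
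$$\mathbb E\,\varphi(X_J,Y_J)\le 3\,\mathbb E\,\varphi(X,Y).$$

#### 3.1.2 Performance Guarantees

The first three assumptions are among those used by Ryu and Kim. The third is due to Chaudhuri and Dasgupta (2014).

**Assumption 1 (Homogeneity).** There are $C_d,d>0$ with $\mu(B^o(x,r))\ge\min\{C_dr^d,1\}$ for all $x\in\operatorname{supp}\mu$ and $r>0$.

**Assumption 2 (Hölder continuity).** There are $A_H>0$ and $\alpha_H\in(0,1]$ with $|\eta(x)-\eta(z)|\le A_H\rho(x,z)^{\alpha_H}$ for all $x,z$.

**Assumption 3 (Smoothness).** There are $A,\alpha>0$ with $|\eta(B(x,r))-\eta(x)|\le A\mu(B^o(x,r))^\alpha$ for all $x\in\operatorname{supp}\mu$ and $r>0$.

Under Assumptions 1 and 2, the left side in Assumption 3 is at most $A_H\min\{r,C_d^{-1/d}\}^{\alpha_H}$. Assumption 3 then holds with $\alpha=\alpha_H/d$ and $A=A_HC_d^{-\alpha}$.

The next condition is used only for the sup norm.

**Assumption 4 (Few orderings).** There is $\nu\ge1$ such that, for any $N\ge2$ points $x_1,\dots,x_N$, the array of signs of $\rho(x,x_i)-\rho(x,x_j)$ takes at most $N^\nu$ values as $x$ varies.

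In Euclidean $\mathbb R^D$ this holds with $\nu=2D$, because $H$ affine functions have at most $(2H+1)^D$ sign patterns.

**Theorem 2 (Regression, plain rule).** *Let $1\le k\le n$ and $M\ge1$ be arbitrary.*

*(a) If Assumption 3 holds and $\mathbb E[Y^2\mid X]\le V$, then*
$$\mathbb E\|\eta_{k,M}-\eta\|_2^2\le \frac VK+A^2\Bigl(\frac{(2\alpha+2)K}{N}\Bigr)^{2\alpha}.$$

*(b) Suppose that $Y\in[0,1]$ and that Assumptions 1, 2, and 4 hold with $\alpha_H\le d$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\sup_{x\in\operatorname{supp}\mu}|\eta_{k,M}(x)-\eta(x)|\le 10A_H\Bigl(\frac{K}{C_dN}\Bigr)^{\alpha_H/d}+\sqrt{\frac{\log(4N^\nu/\delta)}{K}}.$$

Under Assumptions 1 and 2, the choice $K\asymp N^{2\alpha_H/(2\alpha_H+d)}$ gives the $L_2$ rate $N^{-\alpha_H/(2\alpha_H+d)}$. Multiplying this $K$ by $(\log N)^{d/(2\alpha_H+d)}$ gives the sup-norm rate $(\log N/N)^{\alpha_H/(2\alpha_H+d)}$. These are the exact minimax rates (Stone, 1982).

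**Theorem 3 (Regression, relay rule).**

*(a) Let $M\to\infty$ and $n\to\infty$. For every $q\in[1,\infty)$ and every distribution with $\mathbb E|Y|^q<\infty$,*
$$\mathbb E\|\eta^{\rm rel}_M-\eta\|_q^q\to0 .$$

*(b) If Assumptions 1 and 2 hold and $\mathbb E[Y^2\mid X]\le V$, then $\mathbb E\|\eta^{\rm rel}_M-\eta\|_2^2\le V/M+b_{\rm rel}^2$, where*
$$b_{\rm rel}=2^{\alpha_H}A_H\,\Gamma\Bigl(1+\frac{\alpha_H}{d}\Bigr)\Bigl(\frac{M}{C_dN}\Bigr)^{\alpha_H/d}.$$

*(c) If $|\eta(x)-\eta(z)|\le A\mu(B^o(x,\rho(x,z)))^\alpha$ for all $x,z\in\operatorname{supp}\mu$, and $\mathbb E[Y^2\mid X]\le V$, then*
$$\mathbb E\|\eta^{\rm rel}_M-\eta\|_2^2\le \frac VM+8A^2\Bigl(\frac{(2\alpha+2)M}{N}\Bigr)^{2\alpha}.$$

The hypothesis of (c) is a form of the modified Lipschitz condition of Döring et al. (2018). It requires no bound on the dimension of the space.

### 3.2 Classification

Now let $Y\in\{0,1\}$. Write $R(g)=\mathbb P(g(X)\ne Y)$, $g^*=\mathbf 1\{\eta\ge1/2\}$, and $R^*=R(g^*)$. Let $\mathrm{Dis}(g)=\mathbb P(g(X)\neq g^*(X))$. For a trained classifier, $R$ and $\mathrm{Dis}$ are conditional on the training data. The classification instability $\mathrm{CIS}_N$ (Sun et al., 2016) is the probability that two copies of a rule, trained on independent samples, disagree at a random query.

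#### 3.2.1 The Plain and Relay Classification Rules

Both classifiers are majority votes:
$$g_{k,M}=\mathbf 1\{\eta_{k,M}\ge1/2\},\qquad g^{\rm rel}_M=\mathbf 1\{\eta^{\rm rel}_M\ge1/2\}.$$

#### 3.2.2 Performance Guarantees

**Assumption 5 (Margin).** There are $B_0>0$ and $\beta\ge0$ with $\mu\{|\eta-1/2|\le t\}\le B_0t^\beta$ for all $t>0$.

**Theorem 4 (Classification, plain rule).** *Suppose that Assumption 3 holds with $\alpha\le1$, and that Assumption 5 holds. For arbitrary $1\le k\le n$ and $M\ge 1$, put*
$$s(\ell)=A(8K/N)^\alpha+\sqrt{\ell/K}.$$
*The following bounds hold with a constant $C$ that depends only on $\beta$.*

*(a) For $\delta\in(0,1)$ and $\ell=\log(e/\delta)$, with probability at least $1-\delta$,*
$$\mathrm{Dis}(g_{k,M})\le CB_0\,s(\ell)^{\beta}\quad\text{and}\quad R(g_{k,M})-R^*\le CB_0\,s(\ell)^{\beta+1}.$$

*(b) $\mathbb ER(g_{k,M})-R^*\le CB_0\,s(1)^{\beta+1}$ and $\mathrm{CIS}_N(g_{k,M})\le CB_0\,s(1)^\beta$.*

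For $K\asymp N^{2\alpha/(2\alpha+1)}$, part (b) gives
$$\mathbb ER(g_{k,M})-R^*=O\bigl(N^{-\frac{\alpha(\beta+1)}{2\alpha+1}}\bigr),\qquad \mathrm{CIS}_N(g_{k,M})=O\bigl(N^{-\frac{\alpha\beta}{2\alpha+1}}\bigr).\tag{1}$$
These match the lower bounds for Hölder classes with $\alpha=\alpha_H/d$ and $\alpha\beta\le1$ (Audibert and Tsybakov, 2007; Sun et al., 2016).

**Theorem 5 (Classification, relay rule).**

*(a) If $M\to\infty$ and $n\to\infty$, then $\mathbb ER(g^{\rm rel}_M)\to R^*$ for every distribution on every separable metric space. If also $M/\log N\to\infty$, then $R(g_M^{\rm rel})\to R^*$ almost surely.*

*(b) Under Assumptions 1, 2, and 5, all conclusions of Theorem 4 hold for $g^{\rm rel}_M$ with $s(\ell)=b_{\rm rel}+\sqrt{\ell/M}$.*

Thus the single choice $M\asymp N^{2\alpha_H/(2\alpha_H+d)}$ attains the rates (1), with $\alpha=\alpha_H/d$, when the assumptions hold. It remains strongly consistent when they fail.

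Part (a) also applies in a nonseparable space whenever $\mu$ is concentrated on a separable subspace. Hanneke et al. (2021) proved that a metric space admits a universally consistent classifier if and only if every Borel probability measure on it has this property. The relay rule is therefore universally consistent whenever any rule is.

A standard validation step combines the two theorems under precisely the hypotheses of Ryu and Kim's classification theorem. Take $N$ further labeled points. Let $g^\dagger=g_M^{\rm rel}$ if its error rate on these points is lower than that of $g_{1,M}$ by more than $2N^{-1/4}$. Otherwise let $g^\dagger=g_{1,M}$.

**Corollary 6.** *Let $\alpha\in(0,1]$ and $M\asymp N^{2\alpha/(2\alpha+1)}$. Then $g^\dagger$ is strongly universally consistent in every separable metric space. Under Assumptions 3 and 5, it attains the excess risk in (1).*

### 3.3 Discussions

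#### 3.3.1 The Factor Two Is Sharp

Call a classification rule *narrow* if it thresholds at $1/2$ an estimate $\sum_m a_m(x)\xi_m(x)$ of the following kind.

- The weights may depend on all the data. They sum to one and satisfy $0\le a_m\le c/M$ for a fixed constant $c$.
- Each $\xi_m(x)$ lies in $[0,1]$. Whenever $r_k(x;\mathcal D_m)>0$, it is a convex combination of labels of points of $\mathcal D_m$ in the *open* ball $B^o(x,2r_k(x;\mathcal D_m))$.

The plain rule and the vote of Qiao et al. are narrow. So is Ryu and Kim's distance-selective rule when it keeps a fixed fraction of the splits.

**Theorem 7.** *There is a compact metric space with the following property. For every $\varepsilon\in(0,1)$ and all sequences $k_N,M_N,n_N$ with $k_N/n_N\to0$, there is a distribution with $R^*=0$ on which every narrow rule $\hat g_N$ with these parameters satisfies*
$$\limsup_{N\to\infty}\mathbb ER(\hat g_N)\ge1-\varepsilon .$$

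The relay rule uses the *closed* ball of radius $2r_1$, so it operates exactly at the threshold for universal consistency.

#### 3.3.2 Comparison with the Guarantees of Ryu and Kim

The table compares the rules for fixed $k$ under Assumptions 1, 2, and 5. Here $\epsilon_N$ is the optimal excess risk in (1).

| Rule | Excess risk | Consistent in all separable spaces |
|---|---|---|
| Plain (Ryu and Kim) | $O(\epsilon_N(\log N)^{c})$, $c>(\beta+1)/2$ | No (Theorem 7) |
| Distance-selective (Ryu and Kim) | $O(\epsilon_N)$ | No (Theorem 7) |
| Plain (Theorem 4) | $O(\epsilon_N)$ | No (Theorem 7) |
| Relay (Theorem 5) | $O(\epsilon_N)$ | Yes |

Theorems 2(a) and 4 need no hypotheses beyond theirs, and the constants do not depend on $k$. Theorem 4(a) also removes the additive $\delta$ from their high-probability bound.

Theorem 2(b) does use a different hypothesis, since they assume that balls have finite VC dimension. We count orderings because the neighbors from different splits, taken together, need not be the sample points in any one ball.

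#### 3.3.3 A Refined Aggregation for Higher Smoothness

Let $\mathcal X=\mathbb R^d$, let $v_d$ be the volume of the unit ball, and fix $r_0>0$. We call $f$ *$(\sigma,S)$-smooth at $x$* if some polynomial $P_x$ of degree less than $\sigma$ satisfies
$$|f(x+z)-P_x(z)|\le S\|z\|^\sigma\quad\text{for }\|z\|\le r_0 .$$
By Taylor's theorem, this covers Hölder functions of any order $\sigma>0$.

**Assumption 6 (Strong density).** The measure $\mu$ has a density $p\le p_{\max}$. There are $p_{\min},c_*>0$ such that $\{z\in B(x,r):p(z)\ge p_{\min}\}$ has volume at least $c_*r^d$ for all $x\in\operatorname{supp}\mu$ and $r\le r_0$.

Let $(X^{(m)},Y^{(m)})$ be the nearest neighbor of $x$ in split $m$, with its label. Put $h=n^{-1/d}$ and $Z_m=(X^{(m)}-x)/h$. Let $\psi(z)$ be the vector of monomials of degree less than $\sigma$, with the constant first, multiplied by $\mathbf 1\{\|z\|\le1\}$. Set
$$\hat G=\frac1M\sum_m\psi(Z_m)\psi(Z_m)^\top,\qquad \hat v=\frac1M\sum_m\psi(Z_m)Y^{(m)} .$$
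Define $\eta^{\rm LP}_M(x)$ as the first coordinate of $\hat G^{-1}\hat v$, clipped to $[0,1]$. Set it to zero if $\hat G$ is singular.

**Theorem 8.** *Let $Y\in[0,1]$ and $\sigma>0$. Suppose that Assumption 6 holds and that $\eta$ is $(\sigma,S)$-smooth at every point of $\operatorname{supp}\mu$. If $M\asymp N^{2\sigma/(2\sigma+d)}$, then*
$$\mathbb E\|\eta^{\rm LP}_M-\eta\|_2^2=O\bigl(N^{-2\sigma/(2\sigma+d)}\bigr).$$
*For binary labels under Assumption 5, the plug-in classifier attains the rates (1) with $\alpha=\sigma/d$.*

## 4 Density Estimation

Let $\mu$ have a density $p$ on $\mathbb R^d$. Each split now reports only its 1-NN distance.

### 4.1 An $M$-Split 1-NN Density Estimation Rule

We invert the identity $\mathbb P(r_1(x)>r)=(1-\mu(B(x,r)))^n$ at a few radii and extrapolate to radius zero. Let $L=\lceil\sigma\rceil$, $h=n^{-1/d}$, and $\phi(s)=n(1-s^{1/n})$. Define
$$\hat S_j=\frac1M\sum_{m=1}^M\mathbf 1\{r_1(x;\mathcal D_m)>jh\},\qquad 
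\hat p(x)=\sum_{j=1}^L(-1)^{j-1}\binom Lj\frac{\phi(\max\{\hat S_j,1/M\})}{v_dj^d}.$$

### 4.2 Performance Guarantee

**Theorem 9.** *Let $\sigma>0$. Suppose that $p$ is $(\sigma,S)$-smooth at $x$ and that $p\le p_{\max}$ on $B(x,r_0)$. There is a constant $C$, depending only on $\sigma,S,d,r_0,p_{\max}$, such that for all $n,M\ge C$,*
$$\mathbb E(\hat p(x)-p(x))^2\le C\bigl(n^{-2\sigma/d}+M^{-1}\bigr).$$

The choice $M\asymp N^{2\sigma/(2\sigma+d)}$ gives the minimax rate $N^{-2\sigma/(2\sigma+d)}$ (Stone, 1980). Ryu and Kim's bound has logarithmic factors and has $\min\{\sigma,2,d\}$ in place of $\sigma$. The improvement is therefore polynomial whenever $\sigma>\min\{2,d\}$.

## 5 Related Work

The closest work is Ryu and Kim (2022). Distributed rules with growing $k$ were analyzed by Qiao et al. (2019) and Duan et al. (2020). Biau et al. (2010) proved optimal $L_2$ rates for the bagged 1-NN estimate, and Theorem 2(a) is a counterpart for disjoint splits. Our proofs for the plain rule condition on the $(k+1)$-th neighbor, as do those of Chaudhuri and Dasgupta (2014) and Ryu and Kim. They also use the peeling argument of Audibert and Tsybakov (2007).

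Universal consistency of the ordinary $k$-NN classifier is governed by Nagata dimension (Cérou and Guyader, 2006; Collins et al., 2020; Pestov, 2025). Györfi, Pestov, Walk, and Weiss (2026) showed that $k$-NN regression with unbounded labels can diverge even in spaces where $k$-NN classification is universally consistent. Theorem 3(a) covers those spaces as well. The example behind Theorem 7 follows the tradition of multiscale counterexamples going back to Davies (1971).

The partition rules OptiNet (Hanneke et al., 2021) and Proto-NN (Györfi and Weiss, 2021) are already known to be universally consistent in all separable spaces. Both pool the labeled sample over one common Voronoi partition. Kerem and Weiss (2022) gave near-minimax rates for OptiNet in Euclidean space, and Bettinger et al. (2026) gave pointwise regression rates for both rules. In general metric spaces, under a condition like that of Theorem 3(c) with $\alpha(\beta+1)\le1$, Györfi, Kroll, and Walk (2026) obtained the excess risk $N^{-\alpha(\beta+1)/(2\alpha(\beta+1)+1)}$ for Proto-NN. They conjectured the faster rate (1). Our results concern different rules and do not settle that conjecture.

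The relay construction draws on several older ideas. Passing from a degree bound to consistency through exchangeability is Stone's (1977) method. Chaining the children of a vertex is the first-child, next-sibling representation of a tree, and related rewirings produce spanning trees of low degree (Khuller et al., 1996). Blanchard (2022) limits how often a point serves as a neighbor in noiseless online learning, by deleting overused points. To our knowledge, the relay rule, Proposition 1, and the threshold at factor two are new.

Higher-order bias correction for NN rules appears in Samworth (2012), Demirkaya et al. (2018), and Viel et al. (2025). Theorem 8 adapts the local polynomial analysis of Audibert and Tsybakov (2007). Theorem 9 combines the group-testing estimator of a proportion (Thompson, 1962) with extrapolation across bandwidths (Schucany and Sommers, 1977).

## 6 Concluding Remarks

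One 1-NN search per split suffices for exact minimax rates and for consistency in every separable metric space. Several questions remain. Our choices of $M$ use the smoothness, and we have not studied adaptation or empirical performance. We do not know whether the constant 3 in Proposition 1 is optimal. We also do not know what rate the relay classifier attains under Assumptions 3 and 5 alone, without the validation step of Corollary 6.

## Overview of Appendix

Appendix A proves three lemmas and Proposition 1. Appendices B, C, and D treat regression, classification, and density estimation.

## A Key Lemmas for Regression and Classification Rules

### A.1 For the Relay Rule

**Lemma 10.** *Take $n+1\ge3$ points of a metric space, with distinct marks. For each point $a$, let $J(a)$ be the point selected when $a$ is the query and the other $n$ points form the split. Then each $j$ equals $J(a)$ for at most three values of $a$.*

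*Proof.* Let $f(i)$ be the nearest neighbor of $i$ among all the other $n$ points. Let $\mathcal C_w=\{i:f(i)=w\}$, ordered by $\prec_w$. These objects do not depend on which point is the query.

Fix a query $a$ and put $w=f(a)$, so that $a\in\mathcal C_w$. Removing $a$ changes the nearest neighbor of another point $i$ only if $f(i)=a$. The training list $\mathcal L_w$ therefore satisfies
$$\mathcal C_w\setminus\{a\}\ \subseteq\ \mathcal L_w\ \subseteq\ (\mathcal C_w\setminus\{a\})\cup\mathcal C_a .$$

Suppose that $J(a)=j$. There are three cases.

1. If $j=w$, no element of $\mathcal L_w$ precedes $a$. Hence $a$ is the first element of $\mathcal C_j$.
2. If $j\in\mathcal L_w\cap\mathcal C_w$, then $w=f(j)$, and no element of $\mathcal C_w$ lies strictly between $j$ and $a$. Hence $a$ is the immediate successor of $j$ in $\mathcal C_{f(j)}$.
3. If $j\in\mathcal L_w\setminus\mathcal C_w$, then $j\in\mathcal C_a$. Hence $a=f(j)$.

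In each case $j$ determines $a$. ∎

*Proof of Proposition 1.* Either $J=w$ or $J\prec_w x$. In both cases $\rho(X_w,X_J)\le\rho(X_w,x)=r_1(x)$, and the triangle inequality gives (a).

For (b), give the query the index $0$ and a label, so that the $n+1$ marked, labeled points are i.i.d. Let $\varphi_0,\dots,\varphi_n$ be nonnegative functions of these points that are permuted accordingly when the points are permuted. The map $J$ also commutes with permutations. Exchangeability and Lemma 10 give
$$\mathbb E\varphi_{J(0)}=\frac1{n+1}\mathbb E\sum_{a=0}^n\varphi_{J(a)}\le\frac3{n+1}\mathbb E\sum_{j=0}^n\varphi_j=3\,\mathbb E\varphi_0.\tag{2}$$
Now take $\varphi_j=\varphi(X_j,Y_j)$. ∎

### A.2 For the Plain Rule

Fix $x\in\operatorname{supp}\mu$. To a marked point $(X,U)$ associate
$$W=(1-U)\,\mu\bigl(B^o(x,\rho(x,X))\bigr)+U\,\mu\bigl(B(x,\rho(x,X))\bigr).$$
This is the randomized probability integral transform of $\rho(x,X)$, so $W$ is uniform on $[0,1]$. It is monotone in $\prec_x$, and hence almost surely ranks the sample in the same order.

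Let $T_m$ be the $(k+1)$-th smallest value of $W$ in split $m$, with $T_m=1$ if $k=n$. Put $\bar T=M^{-1}\sum_mT_m$. Almost surely, for $i\le\min\{k+1,n\}$,
$$\mu\bigl(B^o(x,r_i(x;\mathcal D_m))\bigr)\le T_m\quad\text{and}\quad\mu\bigl(B^o(x,r_i(x;\mathcal D_m))\bigr)<1.\tag{3}$$

**Lemma 11.**

*(a) For every $a>0$, $\mathbb ET_m^a\le((a+2)K/N)^a$. Moreover, $\mathbb P(\bar T>8K/N)\le e^{-K}$.*

*(b) Given $T_1,\dots,T_M$, the estimate $\eta_{k,M}(x)$ is distributed as an average of $K$ independent variables. For each $m$, $k$ of them have the law of $Y$ given $W\le t$, at $t=T_m$. Under Assumption 3,*
$$\bigl|\mathbb E[\eta_{k,M}(x)\mid T_1,\dots,T_M]-\eta(x)\bigr|\le\frac AM\sum_mT_m^\alpha .$$

*Proof.* (a) For integers $j\ge1$, the moments of uniform order statistics give
$$\mathbb ET_m^j=\prod_{i=1}^j\frac{k+i}{n+i}\le\frac{(k+1)\cdots(k+j)}{n^j}\le\Bigl(\frac{(j+1)k}n\Bigr)^j.$$
Take $j=\lceil a\rceil$, apply Jensen's inequality, and use $k/n=K/N$ to obtain the first claim. The middle expression also gives
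$$\mathbb Ee^{nT_m/2}\le\sum_{j\ge0}\binom{k+j}j2^{-j}=2^{k+1}\le4^k .$$
By independence and Markov's inequality, $\mathbb P(\bar T>8k/n)\le4^Ke^{-4K}\le e^{-K}$.

(b) Given $T_m=t$, the $k$ observations with smaller $W$, listed in random order, are i.i.d. from the law conditioned on $W\le t$. This proves the first claim. It remains to show that
$$\bigl|\mathbb E[(\eta(X)-\eta(x))\mathbf 1\{W\le t\}]\bigr|\le At^{1+\alpha}.\tag{4}$$

By continuity we may assume $0<t<1$. Choose $r\ge0$ and $u\in[0,1]$ with $t=(1-u)\mu(B^o(x,r))+u\mu(B(x,r))$. The event $\{\rho(x,X)<r\}\cup\{\rho(x,X)=r,\ U\le u\}$ has probability $t$ and is contained in $\{W\le t\}$. The two events thus agree almost surely, and the expectation in (4) equals
$$(1-u)\int_{B^o(x,r)}(\eta-\eta(x))\,d\mu+u\int_{B(x,r)}(\eta-\eta(x))\,d\mu .$$

Both integrals vanish if $r=0$. Otherwise, for $0<r'\le r$, Assumption 3 bounds the absolute value of the integral over $B(x,r')$ by $At^\alpha\mu(B(x,r'))$. Letting $r'\uparrow r$ gives the corresponding bound for $B^o(x,r)$. Adding the two terms proves (4). ∎

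### A.3 From Pointwise Deviations to Classification Error

**Lemma 12.** *Let Assumption 5 hold. Suppose that there are $b\ge0$, $\kappa>0$, and $c_0\ge1$ such that, for $\mu$-almost every $x$ and all $t>0$,*
$$\mathbb P\bigl(|\hat\eta(x)-\eta(x)|\ge b+t\bigr)\le c_0e^{-\kappa t^2}.\tag{5}$$
*Then $\hat g=\mathbf 1\{\hat\eta\ge1/2\}$ satisfies the conclusions of Theorem 4 with $s(\ell)=b+\sqrt{\ell/\kappa}$ and a constant depending only on $\beta$ and $c_0$.*

*Proof.* Put $\Delta=|\eta-1/2|$. For $\gamma\in\{0,1\}$, let $\mathcal E_\gamma=\int\Delta^\gamma\mathbf 1\{\hat g\ne g^*\}\,d\mu$, averaged over the query mark. Then $\mathrm{Dis}(\hat g)=\mathcal E_0$ and $R(\hat g)-R^*=2\mathcal E_1$.

Fix $\ell\ge1$ and write $s=s(\ell)$. The set $\{\Delta\le2s\}$ contributes at most $B_0(2s)^{\beta+\gamma}$ to $\mathcal E_\gamma$. Let $F_\gamma$ be the remaining contribution.

A disagreement with $g^*$ implies $|\hat\eta-\eta|\ge\Delta$. On the shell $\{2^js<\Delta\le2^{j+1}s\}$ we have $\Delta\ge b+2^j\sqrt{\ell/\kappa}$. Hence (5) gives
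$$\mathbb EF_\gamma\le c_0B_0\sum_{j\ge1}(2^{j+1}s)^{\beta+\gamma}e^{-4^j\ell}\le C'B_0s^{\beta+\gamma}e^{-\ell},$$
where $C'=c_0\sum_{j\ge1}2^{(j+1)(\beta+1)}e^{1-4^j}<\infty$.

Taking $\ell=1$ proves the bounds in expectation, since $\mathrm{CIS}_N\le2\,\mathbb E\mathcal E_0$. For $\ell=\log(e/\delta)$, Markov's inequality gives $\mathbb P(F_\gamma>C'B_0s^{\beta+\gamma})\le\delta/e$. A union bound over the two values of $\gamma$ completes the proof. ∎

## B Analyzing Regression Rules

### B.1 Proof of Theorem 2

(a) Fix $x\in\operatorname{supp}\mu$ and condition on $T_1,\dots,T_M$. By Lemma 11(b), the conditional variance is at most $V/K$. The squared conditional bias is at most $A^2M^{-1}\sum_mT_m^{2\alpha}$, by convexity. Apply Lemma 11(a) with $a=2\alpha$ and integrate over $x$.

(b) We may assume $K\ge\log(2N/\delta)$, since otherwise the claimed bound exceeds 1.

*Step 1. Bias term.* Let $h=(K/(C_dN))^{1/d}$, and take a maximal $2h$-separated subset $\mathcal N$ of the support. The open balls of radius $h$ around its points are disjoint and have mass at least $K/N$. Hence $|\mathcal N|\le N$.

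At $z\in\mathcal N$, (3) and Assumption 1 give $C_dr_k(z;\mathcal D_m)^d\le T_m$. By concavity and Lemma 11(a), outside an event of probability at most $e^{-K}$,
$$\frac1M\sum_mr_k(z;\mathcal D_m)^{\alpha_H}\le(\bar T/C_d)^{\alpha_H/d}\le8h^{\alpha_H}.$$
This holds at all $z\in\mathcal N$ with probability at least $1-\delta/2$.

Every point of the support is within $2h$ of $\mathcal N$. Since $r_k$ is 1-Lipschitz in the query and $t\mapsto t^{\alpha_H}$ is subadditive, the same average is at most $10h^{\alpha_H}$ throughout the support. The average of $\eta$ over the $K$ selected points is therefore within $10A_Hh^{\alpha_H}$ of $\eta(x)$.

*Step 2. Variance term.* Condition on all instances and marks. By Assumption 4, at most $N^\nu$ different sets of $K$ indices are selected as $x$ varies. By Hoeffding's inequality and a union bound, with probability at least $1-\delta/2$, the average of $Y_i-\eta(X_i)$ over each of these sets has absolute value at most $\sqrt{\log(4N^\nu/\delta)/(2K)}$. Adding the two bounds proves the claim. ∎

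### B.2 Proof of Theorem 3

Given the marked query $(x,u)$, the $M$ returned labels are i.i.d. The selection does not use labels, so their mean is $\bar\eta(x,u)=\mathbb E[\eta(X_J)\mid x,u]$.

(a) Let $Y'$ be $Y$ clipped to $[-H,H]$. By Jensen's inequality and Proposition 1(b), replacing $Y$ by $Y'$ changes the estimate at a random query by a variable whose $q$-th absolute moment is at most $3\,\mathbb E|Y-Y'|^q$. The corresponding moment for the change in $\eta$ is at most $\mathbb E|Y-Y'|^q$. Both bounds vanish as $H\to\infty$, uniformly in $n$ and $M$.

We may therefore assume $|Y|\le H$. The error is then bounded by $2H$, so it suffices to treat $q=1$. Let $f$ be a bounded function with Lipschitz constant $L_f$. The two parts of Proposition 1 give
$$\begin{aligned}
\mathbb E\|\eta_M^{\rm rel}-\eta\|_1&\le\frac H{\sqrt M}+\mathbb E|\eta(X_J)-\eta(X)|\\
&\le\frac H{\sqrt M}+4\|\eta-f\|_1+2\,\mathbb E\min\{L_fr_1(X),\|f\|_\infty\}.
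\end{aligned}$$

For $x\in\operatorname{supp}\mu$ and $r>0$, we have $\mathbb P(r_1(x)\ge r)=(1-\mu(B^o(x,r)))^n\to0$. The last term thus vanishes by bounded convergence. Bounded Lipschitz functions are dense in $L_1(\mu)$, so the middle term can be made arbitrarily small.

(b) For $x\in\operatorname{supp}\mu$, Assumption 1 gives $\mathbb P(r_1(x)\ge r)\le e^{-nC_dr^d}$. Integrating this tail yields
$$\mathbb Er_1(x)^{\alpha_H}\le\Gamma(1+\alpha_H/d)(nC_d)^{-\alpha_H/d}.$$
Proposition 1(a) and Assumption 2 now give, for every mark $u$,
$$|\bar\eta(x,u)-\eta(x)|\le b_{\rm rel}.\tag{6}$$
The variance given $(x,u)$ is at most $V/M$, which proves (b).

(c) Consider the $n+1$ points in (2). Let $\varphi_j$ be the larger value of $|\eta(X_j)-\eta(X_i)|^2$ as $i$ ranges over the two nearest neighbors of $j$ among these points. The hypothesis, (3), and Lemma 11(a) with $k=1$ give
$$\mathbb E\varphi_0\le A^2\bigl((2\alpha+2)/n\bigr)^{2\alpha}.$$

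Let $w$ be the nearest neighbor of the query. If $J\ne w$, then $w$ is the nearest neighbor of $J$ once the query is removed. It is thus one of the two nearest neighbors of $J$ in the full set. In either case,
$$|\eta(X_J)-\eta(X_0)|^2\le2\varphi_0+2\varphi_J .$$
By (2), the right side has expectation at most $8\,\mathbb E\varphi_0$. This bounds the integrated squared bias by Jensen's inequality, and the variance is at most $V/M$. ∎

### B.3 Proof of Theorem 8

Fix $x\in\operatorname{supp}\mu$, and take $n$ large enough that $h\le r_0$ and $n\ge2p_{\max}v_d$. Let $Q$ be the length of $\psi$. All coordinates of $\psi$ lie in $[-1,1]$.

*Step 1. The design matrix.* Since $nh^d=1$, the i.i.d. vectors $Z_m$ have density
$$p(x+hz)\bigl(1-\mu(B(x,h\|z\|))\bigr)^{n-1}.$$
On the unit ball, the second factor is at least $e^{-2p_{\max}v_d}$. The first factor is at least $p_{\min}$ on a subset of the unit ball of volume at least $c_*$.

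There is $\epsilon>0$ such that, for every unit vector $a$, the set $\{\|z\|\le1:|a^\top\psi(z)|\le\epsilon\}$ has volume at most $c_*/2$. Otherwise, compactness of the unit sphere would produce a nonzero polynomial that vanishes on a set of positive volume. Consequently,
$$\mathbb E\hat G\succeq2\lambda I,\qquad\lambda=\tfrac14c_*\epsilon^2p_{\min}e^{-2p_{\max}v_d}.$$
Applying Hoeffding's inequality to each entry shows that $\hat G\succeq\lambda I$, except with probability at most $2Q^2e^{-M\lambda^2/(2Q^2)}$.

*Step 2. The residual.* Choose $\theta$ so that $\theta^\top\psi(z)=P_x(hz)$ on the unit ball. Its first coordinate is $\eta(x)$, and
$$\hat v-\hat G\theta=\frac1M\sum_m\psi(Z_m)\bigl(Y^{(m)}-\eta(X^{(m)})\bigr)+\frac1M\sum_m\psi(Z_m)\bigl(\eta(X^{(m)})-P_x(hZ_m)\bigr).$$
The second average has norm at most $\sqrt QSh^\sigma$. The first is an average of centered i.i.d. vectors with coordinates in $[-1,1]$. Its norm is at least $\lambda t$ with probability at most $2Qe^{-M\lambda^2t^2/(2Q)}$.

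*Step 3. Conclusion.* When $\hat G\succeq\lambda I$, the estimation error is at most $\|\hat v-\hat G\theta\|/\lambda$. Thus (5) holds for $t\le1$ with
$$b=\sqrt QS\,n^{-\sigma/d}/\lambda,\qquad\kappa=M\lambda^2/(2Q^2),\qquad c_0=4Q^2 .$$
For $t>1$ it holds because the estimate is clipped. Integrating (5) gives mean squared error $O(n^{-2\sigma/d}+M^{-1})$, uniformly in $x$. Lemma 12 gives the classification bounds. ∎

## C Analyzing Classification Rules

### C.1 Proof of Theorem 4

Fix $x\in\operatorname{supp}\mu$. Since $\alpha\le1$, the conditional bias in Lemma 11(b) is at most $A\bar T^\alpha$. Lemma 11(a) and Hoeffding's inequality, applied conditionally, give
$$\mathbb P\bigl(|\eta_{k,M}(x)-\eta(x)|\ge A(8K/N)^\alpha+t\bigr)\le e^{-K}+2e^{-2Kt^2}.$$
For $t\le1$ the right side is at most $3e^{-Kt^2}$, and for $t>1$ the left side is zero. Apply Lemma 12. ∎

### C.2 Proof of Theorem 5

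(a) We have $R(g_M^{\rm rel})-R^*\le2\|\eta^{\rm rel}_M-\eta\|_1$, and the mean of this norm tends to zero by Theorem 3(a). Replacing one entire split changes the norm by at most $1/M$. McDiarmid's inequality therefore gives
$$\mathbb P\bigl(\|\eta^{\rm rel}_M-\eta\|_1>\mathbb E\|\eta^{\rm rel}_M-\eta\|_1+t\bigr)\le e^{-2Mt^2}.$$
If $M/\log N\to\infty$, this is summable in $N$ for each $t>0$, and the Borel–Cantelli lemma applies.

(b) By (6) and Hoeffding's inequality given the query mark, (5) holds with $b=b_{\rm rel}$, $\kappa=M$, and $c_0=2$. Apply Lemma 12. ∎

### C.3 Proof of Corollary 6

With probability at least $1-4e^{-2\sqrt N}$, both validation errors are within $N^{-1/4}$ of the corresponding risks. On this event,
$$R(g^\dagger)\le\min\bigl\{R(g_{1,M}),\ R(g^{\rm rel}_M)+4N^{-1/4}\bigr\}.$$
The first term and Theorem 4 give the rate. The second term, Theorem 5(a), and the Borel–Cantelli lemma give strong consistency. ∎

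### C.4 Proof of Theorem 7

*Step 1. The space.* Let $d_\star$ be the star metric on the nonnegative integers: two distinct integers are at distance 1 if one of them is 0, and at distance 2 otherwise. Let $\mathcal X=\prod_{j\ge1}\{0,\dots,j\}$. If $x$ and $y$ first differ in coordinate $j$, set
$$\rho(x,y)=2^{-j}d_\star(x_j,y_j).$$

To check the triangle inequality, take a third point $z$. If $z$ differs from $x$ before coordinate $j$, then $\rho(x,z)\ge2^{1-j}\ge\rho(x,y)$. Otherwise,
$$\rho(x,z)+\rho(z,y)\ge2^{-j}\bigl(d_\star(x_j,z_j)+d_\star(z_j,y_j)\bigr)\ge\rho(x,y).$$
The metric induces the product topology, so $\mathcal X$ is compact.

*Step 2. The distribution.* Let $h_t=\varepsilon2^{-t}$. We choose increasing sequences $N_t$ and $j_t$ recursively. Given the earlier terms, put $q_t=\prod_{s<t}(1-h_s)/j_s$. Because $k_N/n_N\to0$, we can choose $N_t$ with
$$\mathbb P\bigl(\mathrm{Binom}(n_{N_t},q_th_t)<k_{N_t}\bigr)\le1/t .$$
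Then choose $j_t\ge t\,n_{N_t}$.

Let the coordinates of $X$ be independent. Coordinate $j_t$ equals 0 with probability $h_t$, and is otherwise uniform on $\{1,\dots,j_t\}$. All other coordinates equal 1. Let $Y=1$ if some coordinate of $X$ is 0, and $Y=0$ otherwise. Then $R^*=0$ and $\mathbb P(Y=0)\ge1-\varepsilon$.

*Step 3. The error.* Take $N=N_t$ and a point $x$ of the support with no zero coordinate. Call a sample point a *hub* if it agrees with $x$ before coordinate $j_t$ and has 0 in that coordinate. This has probability $q_th_t$. Every hub has label 1 and lies at distance $2^{-j_t}$ from $x$.

Call a split *good* if it contains at least $k$ hubs and no point that agrees with $x$ through coordinate $j_t$. A split fails to be good with probability at most $1/t+n_{N_t}/j_t\le2/t$.

In a good split, every point other than a hub is at distance at least $2^{1-j_t}$ from $x$. Hence $r_k=2^{-j_t}$, the open ball of radius $2r_k$ contains only hubs, and $\xi_m(x)=1$. It follows that
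$$\mathbb E\Bigl[1-\sum_ma_m(x)\xi_m(x)\Bigr]\le 2c/t .$$
By Markov's inequality, the rule predicts 1 at $x$ with probability at least $1-4c/t$. For large $t$, its expected risk at sample size $N_t$ is therefore at least $(1-\varepsilon)(1-4c/t)$. Let $t\to\infty$. ∎

## D Analyzing the Density Estimation Rule

We prove Theorem 9. Put $\Lambda=p_{\max}v_dL^d$ and $s_0=e^{-2\Lambda}$. Take $n$ and $M$ large enough that $Lh\le r_0$, $n\ge2\Lambda$, and $M\ge2/s_0$. For $1\le j\le L$, let $S_j=\mathbb E\hat S_j=(1-\mu(B(x,jh)))^n$. Then
$$\phi(S_j)=n\mu(B(x,jh))\le\Lambda\quad\text{and}\quad S_j\ge s_0 .$$

*Step 1. Bias term.* The ratio $\phi(S_j)/(v_dj^d)$ is the average of $p$ over $B(x,jh)$. The average of $P_x$ over $B(0,r)$ is a polynomial $\Pi(r)$ of degree at most $L-1$, with $\Pi(0)=p(x)$. Its $L$-th finite difference vanishes, so
$$\sum_{j=1}^L(-1)^{j-1}\binom Lj\Pi(jh)=p(x).$$
The averages of $p$ and $P_x$ differ by at most $S(Lh)^\sigma$. Hence
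$$\Bigl|\sum_{j=1}^L(-1)^{j-1}\binom Lj\frac{\phi(S_j)}{v_dj^d}-p(x)\Bigr|\le2^LSL^\sigma n^{-\sigma/d}.$$

*Step 2. Variance term.* On $(0,1]$ we have $|\phi'(s)|\le1/s$ and $0\le\phi(s)\le\log(1/s)$. If $\hat S_j\ge s_0/2$, the truncation at $1/M$ is inactive, and
$$|\phi(\hat S_j)-\phi(S_j)|\le2|\hat S_j-S_j|/s_0 .$$
The complementary event has probability at most $e^{-Ms_0^2/2}$ by Hoeffding's inequality. On it, the error is at most $\Lambda+\log M$. Since $\operatorname{Var}\hat S_j\le1/(4M)$,
$$\mathbb E\bigl(\phi(\max\{\hat S_j,1/M\})-\phi(S_j)\bigr)^2\le\frac1{s_0^2M}+(\Lambda+\log M)^2e^{-Ms_0^2/2}=O(1/M).$$
The estimator is a fixed linear combination of $L$ such terms. Together with Step 1, this proves the theorem. ∎
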